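\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Ub}{\mathbb U}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\newcommand{\p}{\mathbf p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hol}{\mathsf{hol}}
\newcommand{\cs}{c_{\mathrm{str}}}
\newcommand{\ct}{c_{\mathrm{tw}}}
\newcommand{\br}[3]{[\,#1\,|\,#2\,|\,#3\,]}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The topological expansion for matrix-valued free fields via rank-one matrices}
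\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lupu's isomorphism theorem for Gaussian free fields of real symmetric, complex Hermitian or quaternionic Hermitian matrices twisted by a connection. The identity is multilinear in the deterministic matrices inserted in the traces, so it is enough to check it when they have rank one, with anticommuting vectors in the quaternionic case. Every trace then splits into scalar factors, and the sum over ribbon graphs is the expansion of a product of binomials. No induction on graphs and no counting of signs is needed.
\end{abstract}

\maketitle

\section{Introduction}

The random walk representation of the Gaussian free field (GFF) goes back to Symanzik \cite{Sym69}. In the form due to Brydges, Fr\"ohlich and Spencer \cite{BFS82} and Dynkin \cite{Dyn84}, called the BFS-Dynkin isomorphism, it computes
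\[
\E\big[\phi(x_1)\cdots\phi(x_{2r})\,F(\phi^2/2)\big]
\]
by joining the points $x_k$ in pairs with random walk paths. Kassel and L\'evy \cite{KL21} extended it to vector-valued fields twisted by a connection, where each path contributes its holonomy.

Lupu \cite{Lup22} treated fields $\Phi$ of real symmetric ($\beta=1$), complex Hermitian ($\beta=2$) or quaternionic Hermitian ($\beta=4$) matrices. He replaced the monomial above by a product of traces of words
\[
\Phi(x_k)A_k\,\Phi(x_{k+1})A_{k+1}\cdots\Phi(x_{k'})A_{k'},
\]
with arbitrary deterministic matrices $A_k$. His main result \cite[Theorem~3.4]{Lup22} writes the expectation as a sum over ribbon graphs, with a random walk on each edge and a trace on each boundary cycle. It generalizes the topological expansion of Gaussian matrix integrals \cite{tH74,BIPZ78,MW03}.

The difficulty lies in the case $\beta=4$, where the entries do not commute and each graph carries a sign depending on its Euler characteristic. For one matrix, Mulase and Waldron \cite{MW03} obtained the weights by proving their topological invariance and evaluating them on standard graphs. Bryc and Pierce \cite{BP09} used an induction which removes one edge at a time, and the proof in \cite{Lup22} follows this method. It reduces the problem to independent Gaussian matrices, establishes six second moment identities, follows the weights through the contraction of a straight or twisted edge in five configurations, and finally absorbs the holonomies into the $A_k$. A second method is to expand in the entries of complex $2n\times2n$ matrices and to determine the signs by a parity lemma for pairings. In this way Redelmeier \cite{Red14} obtained an expansion for a large class of quaternionic ensembles with inserted matrices, which is the closest earlier result on the algebraic side. Signs of directed pairings play the same role for tensor models in \cite{GK22,KKMT23}.

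In this paper we prove Lupu's theorem in its full generality by a direct computation, common to the three values of $\beta$. The idea is to use the freedom in the choice of the $A_k$. By multilinearity we may take each $A_k$ to be a column vector times a row vector. A product of traces is then a product of scalar linear forms in $\Phi$, to which the BFS-Dynkin isomorphism applies as it stands. The covariance of two such forms has two terms, which are the straight and the twisted ribbon. For $\beta=4$ we let the entries of the vectors anticommute, and the computation becomes identical to that for $\beta=1$. The vertices and the boundary cycles of a graph are handled by one factorization identity, which involves $-2\Re\Tr$ when $\beta=4$. This factor $-2$ is the source of the Euler characteristic in the weights.

The ingredients are classical. Testing multilinear trace identities on rank-one matrices is standard in invariant theory \cite{Pro76}. The description of symplectic vectors as orthogonal vectors of negative dimension, or with anticommuting entries, is found in \cite{Pen71,CK82}, and the normalization $-2\Re\Tr$ is used in \cite{Lev17}. Averaging bilinear forms in anticommuting vectors over a Gaussian matrix is the first step of the supersymmetry method \cite{Efe83,BH01}; its relation to graph duality is observed in \cite{MW03}. Our contribution is to combine these into a proof of the theorem, whose statement is due to Lupu. We also include the usual short proof of the twisted BFS-Dynkin isomorphism. Thus the only results we quote are Wick's formula for real Gaussian vectors and the uniqueness of Laplace transforms.

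\section{Preliminaries}

\subsection{Real, complex and quaternionic matrices}
\label{SecMat}

Fix $n\geq1$, and let $\K=\R,\C,\Hq$ for $\beta=1,2,4$ respectively. Write $B^*$ for the conjugate transpose of $B\in\M_n(\K)$, and set
\[
E_{\beta,n}=\{M\in\M_n(\K): M^*=M\},\qquad
\Ub_{\beta,n}=\{U\in\M_n(\K): U^*U=I_n\}.
\]
To treat the three cases together, we put
\[
\begin{array}{llll}
\beta\in\{1,2\}:\quad & \mathcal A_\beta=\M_n(\C),\quad & \tr B=\sum_i B_{ii},\quad & B^\dagger=B^{\mathsf T};\\[3pt]
\beta=4: & \mathcal A_\beta=\M_n(\Hq), & \tr B=\Re\sum_i B_{ii},\quad & B^\dagger=B^*.
\end{array}
\]
The space $E_{\beta,n}$ is Euclidean for the inner product $\tr(MM')$, and we write $\|M\|^2=\tr(M^2)$. Conjugation by $\Ub_{\beta,n}$ preserves this norm. If $\beta\in\{1,4\}$, then $U^\dagger=U^{-1}$ for $U\in\Ub_{\beta,n}$.

We embed $\M_n(\Hq)$ as a real subalgebra of $\M_{2n}(\C)$ in the usual way, replacing each entry $q_0+q_1\mathbf i+q_2\mathbf j+q_3\mathbf k$ by the block
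\[
\begin{pmatrix}q_0+iq_1&-q_2-iq_3\\ q_2-iq_3&q_0-iq_1\end{pmatrix}.
\]
The image spans $\M_{2n}(\C)$ over $\C$. The symbols $\Tr$ and $^{\mathsf T}$ will always refer to complex matrices, or to matrices over a complex algebra. If $J$ is the image of $\mathbf jI_n$, a check on one block gives
\begin{equation}
\label{EqQuat}
J^{\mathsf T}=-J,\qquad B^*=J^{-1}B^{\mathsf T}J,\qquad \Tr B=2\tr B\qquad (B\in\M_n(\Hq)).
\end{equation}

\subsection{Random walks and connections}

Let $\mathcal G=(V,E)$ be a finite connected graph without loops or multiple edges. It carries conductances $C(x,y)=C(y,x)>0$ on its edges and a killing measure $\kappa\geq0$ on $V$, with $\kappa\not\equiv0$. Let $X$ be the Markov process which jumps from $x$ to a neighbor $y$ at rate $C(x,y)$ and is killed at rate $\kappa(x)$, and let $\zeta$ be its lifetime. The measure $\mu^{x,y}$ on paths from $x$ to $y$ is defined by
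\[
\int g(\gamma)\,\mu^{x,y}(d\gamma)=\E_x\Big[\int_0^\zeta g\big((X_s)_{0\leq s\leq t}\big)\1_{\{X_t=y\}}\,dt\Big].
\]
Its total mass is the Green's function $G(x,y)<\infty$. We denote by $L(\gamma)\in[0,\infty)^V$ the vector of the times spent by $\gamma$ at the vertices.

Given $x_1,\dots,x_{2r}\in V$ and a partition $\p$ of $\{1,\dots,2r\}$ into pairs $\{a_i,b_i\}$, always written with $a_i<b_i$, we set
\[
\mu_\p(d\boldsymbol\gamma)=\prod_{i=1}^r\mu^{x_{a_i},x_{b_i}}(d\gamma_i),\qquad \boldsymbol\gamma=(\gamma_1,\dots,\gamma_r).
\]

A \emph{connection} $R$ assigns to each oriented edge an element $R(x,y)$ of a group, with $R(y,x)=R(x,y)^{-1}$. Its \emph{holonomy} along a path $\gamma$ visiting $y_0,\dots,y_j$ in this order is
\[
\hol^R(\gamma)=R(y_0,y_1)\cdots R(y_{j-1},y_j).
\]

\subsection{The BFS-Dynkin isomorphism for twisted fields}

Let $W$ be a Euclidean space with orthonormal basis $(e_\alpha)$, and let $R$ be a connection with values in the orthogonal group of $W$. The \emph{GFF twisted by $R$} is the Gaussian field $\phi:V\to W$ with density proportional to
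\begin{equation}
\label{EqDensity}
\exp\Big(-\frac12\sum_{x\in V}\kappa(x)\|\varphi(x)\|^2
-\frac12\sum_{\{x,y\}\in E}C(x,y)\|\varphi(x)-R(x,y)\varphi(y)\|^2\Big).
\end{equation}
The quadratic form is nondegenerate: if it vanishes at $\varphi$, then $\|\varphi(x)\|$ is independent of $x$, and is zero where $\kappa>0$. For a bounded measurable function $F:\R^V\to\R$, put
\begin{equation}
\label{EqFhat}
\widehat F(\boldsymbol\gamma)=\E\big[F\big(\|\phi\|^2/2+L(\gamma_1)+\dots+L(\gamma_r)\big)\big].
\end{equation}

\begin{thm}[Brydges-Fr\"ohlich-Spencer \cite{BFS82}, Dynkin \cite{Dyn84}, Kassel-L\'evy \cite{KL21}]
\label{ThmBFS}
For any $\R$-linear maps $\ell_1,\dots,\ell_{2r}:W\to\C$,
\[
\E\Big[\prod_{k=1}^{2r}\ell_k(\phi(x_k))\,F(\|\phi\|^2/2)\Big]
=\sum_{\p}\int\prod_{i=1}^r\Big(\sum_\alpha\ell_{a_i}\big(\hol^R(\gamma_i)e_\alpha\big)\,\ell_{b_i}(e_\alpha)\Big)
\widehat F(\boldsymbol\gamma)\,\mu_\p(d\boldsymbol\gamma).
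\]
\end{thm}

\begin{proof}
Each side is the integral of $F$ against a finite complex measure on $[0,\infty)^V$. By uniqueness of Laplace transforms, we may assume $F(t)=\exp(-\sum_x u(x)t(x))$ with $u\geq0$. Multiplying \eqref{EqDensity} by $F(\|\varphi\|^2/2)$ changes $\kappa$ into $\kappa+u$. So the left-hand side is $\E[F(\|\phi\|^2/2)]$ times the expectation of $\prod_k\ell_k(\phi'(x_k))$, where $\phi'$ is centered Gaussian with inverse covariance
\[
(Q\varphi)(x)=d(x)\varphi(x)-\sum_{z\sim x}C(x,z)R(x,z)\varphi(z),\qquad
d(x)=\kappa(x)+u(x)+\sum_{z\sim x}C(x,z).
\]
Let $K(x,y)=\int F(L(\gamma))\,\hol^R(\gamma)\,\mu^{x,y}(d\gamma)$; the integrand is bounded. Separating the paths without jumps, and cutting the others at their first jump, we get
\[
K(x,y)=\int_0^\infty e^{-d(x)s}\,ds\ \Big(\1_{\{x=y\}}\mathrm{Id}_W+\sum_{z\sim x}C(x,z)R(x,z)K(z,y)\Big).
\]
This says that $QK=\mathrm{Id}$. Hence
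$\E[\ell_a(\phi'(x))\ell_b(\phi'(y))]=\sum_\alpha\ell_a(K(x,y)e_\alpha)\ell_b(e_\alpha)$.
Wick's formula now gives the result, because
$\widehat F(\boldsymbol\gamma)=\E[F(\|\phi\|^2/2)]\prod_iF(L(\gamma_i))$.
\end{proof}

\subsection{Ribbon graphs}

Let $\nu=(\nu_1,\dots,\nu_m)$ be positive integers with even sum $2r$. Split $\{1,\dots,2r\}$ into consecutive intervals $I_1,\dots,I_m$ of lengths $\nu_1,\dots,\nu_m$, and let $\sigma$ be the permutation which cycles through each interval in increasing order. The elements of $I_l$ are the half-edges around the $l$-th vertex. Each half-edge $k$ has two \emph{sides} $k^-$ and $k^+$, and $S$ denotes the set of the $4r$ sides. The $k$-th \emph{corner} joins $k^+$ to $\sigma(k)^-$; we call this its forward direction.

A \emph{ribbon pairing} $\rho$ consists of a partition $\p(\rho)$ of the half-edges into pairs, called edges, each of which is declared straight or twisted. An edge $\{a,b\}$ has two \emph{borders}, which join
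\begin{equation}
\label{EqBorders}
\begin{array}{ll}
a^-\text{ to }b^+\ \text{ and }\ b^-\text{ to }a^+\qquad&\text{if the edge is straight},\\[2pt]
a^-\text{ to }b^-\ \text{ and }\ b^+\text{ to }a^+&\text{if the edge is twisted}.
\end{array}
\end{equation}
Let $\mathcal R_\nu$ be the set of ribbon pairings. Every side lies on exactly one corner and one border of $\rho$. So corners and borders form disjoint alternating cycles, the \emph{boundary cycles}. Denote their set by $\mathcal T(\rho)$ and their number by $f(\rho)$. Filling them with disks gives a closed surface of Euler characteristic $\chi(\rho)=m-r+f(\rho)$.

We choose a direction on each boundary cycle. If all edges are straight, each border joins a $-$ side to a $+$ side, and we choose the direction in which all corners are crossed forward. Otherwise the choice is arbitrary. The boundary cycles are the \emph{trails} of \cite{Lup22}, where a forward corner, a backward corner and a border are written $\rightarrow$, $\leftarrow$ and $\doteq$.

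The weights of the expansion are
\[
w_1(\rho)=2^{-r},\qquad
w_2(\rho)=\1_{\{\text{all edges of $\rho$ are straight}\}},\qquad
w_4(\rho)=(-2)^{\chi(\rho)}2^{r-2m}.
\]
Substituting the value of $\chi(\rho)$, we can rewrite the last one as
\begin{equation}
\label{EqW4}
w_4(\rho)=(-1)^r(-2)^{f(\rho)-m}.
\end{equation}

\section{Main statement}

Let $U$ be a connection with values in $\Ub_{\beta,n}$. The \emph{matrix-valued GFF} $\Phi$ twisted by $U$ is the field \eqref{EqDensity} for
\[
W=E_{\beta,n},\qquad R(x,y)M=U(x,y)MU(x,y)^{-1}.
\]
We write $\langle\cdot\rangle^U_{\beta,n}$ for its expectation, and define $\widehat F$ by \eqref{EqFhat} with $\phi=\Phi$.

Fix $x_1,\dots,x_{2r}\in V$, not necessarily distinct, and $A_1,\dots,A_{2r}\in\mathcal A_\beta$. To the $l$-th vertex we attach the product, in increasing order of $k$,
\[
\Pi_l(\Phi,A)=\prod_{k\in I_l}\Phi(x_k)A_k .
\]
Next let $\rho\in\mathcal R_\nu$, let $\gamma_i$ be a path from $x_{a_i}$ to $x_{b_i}$ for each edge $\{a_i,b_i\}$, and put $h_i=\hol^U(\gamma_i)$. To a boundary cycle $\mathtt t\in\mathcal T(\rho)$ we attach the ordered product $\Pi_{\mathtt t}(\boldsymbol\gamma,A)$ of the following factors, met while going once around $\mathtt t$:
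\begin{itemize}
\item $A_k$ for the $k$-th corner crossed forward, and $A_k^\dagger$ if it is crossed backward;
\item $h_i$ for a border followed from a side of $a_i$ to a side of $b_i$, and $h_i^{-1}$ if it is followed the other way.
\end{itemize}
Its trace does not depend on the starting point. For $\beta\in\{1,4\}$ it does not depend on the direction either, since reversal applies $\dagger$ to the product. For $\beta=2$ only pairings with straight edges have nonzero weight, and there the direction has been prescribed.

\begin{thm}[Lupu {\cite[Theorem~3.4]{Lup22}}]
\label{ThmMain}
For $\beta\in\{1,2,4\}$ and every bounded measurable $F:\R^V\to\R$,
\begin{equation}
\label{EqMain}
\Big\langle\prod_{l=1}^m\tr\Pi_l(\Phi,A)\;F(\|\Phi\|^2/2)\Big\rangle^U_{\beta,n}
=\sum_{\rho\in\mathcal R_\nu}w_\beta(\rho)\int\prod_{\mathtt t\in\mathcal T(\rho)}\tr\Pi_{\mathtt t}(\boldsymbol\gamma,A)\;
\widehat F(\boldsymbol\gamma)\,\mu_{\p(\rho)}(d\boldsymbol\gamma).
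\end{equation}
\end{thm}

Our $A_k$ is the matrix $A(k,\sigma(k))$ of \cite{Lup22}, or $\widetilde A(k,\sigma(k))$ when $\beta=4$. Statement numbers refer to the arXiv version of that paper.

For example, take $\beta=4$ and a single path with holonomy $h$. The weighted sum of the boundary traces is\footnote{For $\nu=(2)$, the examples printed before Theorem~3.4 of \cite{Lup22} have $h$ in place of the last $h^{-1}$. The general rule stated there gives $h^{-1}$, as here.}
\[
\begin{array}{ll}
2\tr(A_1h^{-1})\tr(A_2h)-\tr(A_1h^{-1}A_2^*h^{-1})\qquad&\text{for }\nu=(2),\\[4pt]
\frac12\tr(A_1hA_2h^{-1})+\frac12\tr(A_1hA_2^*h^{-1})&\text{for }\nu=(1,1).
\end{array}
\]

\begin{rem}
The other isomorphisms of \cite{Lup22} are special cases. The choice $U\equiv I_n$ gives its Theorem~3.3. If also all $A_k=I_n$, the product over $\mathtt t$ equals $n^{f(\rho)}$, which gives its Theorem~3.1. If $U$ is arbitrary, all $A_k=I_n$, and $x_k$ is constant on each $I_l$, then the traces on the left are power sums of eigenvalues and those on the right are Wilson loops; this is its Corollary~3.8. Finally, a one-point network with $\kappa=1$, $F=1$ and $A_k=I_n$ gives the one-matrix expansions of \cite{BIPZ78,MW03}.
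\end{rem}

\section{Proofs}

\subsection{A common normalization}

From now on all matrices have size $N\times N$, quaternionic ones being embedded in $\M_{2n}(\C)$. We use the following data.
\[
\begin{array}{c|ccccc}
\beta&N&J&\varepsilon&\cs&\ct\\ \hline
1&n&I_n&1&1/2&1/2\\
2&n&I_n&1&1&0\\
4&2n&\text{as in \eqref{EqQuat}}&-1&-1&-1
\end{array}
\]
In each case $J^{\mathsf T}=\varepsilon J$. For $B\in\M_N(\C)$, define the $\C$-linear operations
\[
B^\dagger=J^{-1}B^{\mathsf T}J,\qquad \tau(B)=\varepsilon\Tr B.
\]
By \eqref{EqQuat}, this $\dagger$ extends the one on $\mathcal A_\beta$. On $\mathcal A_\beta$ we have $\tau=\tr$ for $\beta\in\{1,2\}$, and $\tau=-2\tr$ for $\beta=4$.

Let $c(\rho)$ be the product over the edges of $\rho$ of $\cs$ for a straight edge and $\ct$ for a twisted one. Then $c(\rho)=w_\beta(\rho)$ for $\beta\in\{1,2\}$, and $c(\rho)=(-1)^r$ for $\beta=4$. In view of \eqref{EqW4}, it suffices to prove that for all $A_1,\dots,A_{2r}\in\M_N(\C)$,
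\begin{equation}
\label{EqTau}
\Big\langle\prod_{l=1}^m\tau(\Pi_l(\Phi,A))\;F(\|\Phi\|^2/2)\Big\rangle^U_{\beta,n}
=\sum_{\rho\in\mathcal R_\nu}c(\rho)\int\prod_{\mathtt t\in\mathcal T(\rho)}\tau(\Pi_{\mathtt t}(\boldsymbol\gamma,A))\;
\widehat F(\boldsymbol\gamma)\,\mu_{\p(\rho)}(d\boldsymbol\gamma).
\end{equation}

The space $E_{\beta,n}$ enters only through the next identity.

\begin{lemma}
\label{LemProj}
If $(e_\alpha)$ is an orthonormal basis of $E_{\beta,n}$, then for all $B\in\M_N(\C)$,
\[
\sum_\alpha\tau(Be_\alpha)\,e_\alpha=\cs B+\ct B^\dagger.
\]
\end{lemma}

\begin{proof}
Both sides are $\C$-linear, so we may restrict $B$ to a spanning set. For $\beta=2$, take $B\in E_{2,n}$; the left-hand side is then $B$. For $\beta\in\{1,4\}$, take $B\in\M_n(\K)$. Then $\tr(Be_\alpha)=\tr(B^\dagger e_\alpha)$, so $\sum_\alpha\tr(Be_\alpha)e_\alpha$ is the expansion of $(B+B^\dagger)/2\in E_{\beta,n}$ in the basis $(e_\alpha)$. Multiply by $1$ or by $-2$.
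\end{proof}

\subsection{Rank-one matrices}

For each side $s\in S$, let $\psi_s$ be a column of $N$ indeterminates $\psi_{s,p}$. Let $\Lambda$ be the polynomial algebra over $\C$ on all these indeterminates if $\varepsilon=1$, and the exterior algebra if $\varepsilon=-1$. Thus exchanging two generators produces the factor $\varepsilon$. The monomials of even degree span a central, hence commutative, subalgebra $\Lambda_0$. Over $\Lambda_0$ the usual rules hold: $\tau$ is cyclic, $\tau(B^\dagger)=\tau(B)$, and $\dagger$ reverses products.

For $s,t\in S$ and $B\in\M_N(\Lambda_0)$, define
\[
D_{st}=\psi_s\psi_t^{\mathsf T}J\in\M_N(\Lambda_0),\qquad
\br{s}{B}{t}=\psi_s^{\mathsf T}JB\psi_t\in\Lambda_0.
\]
By associativity, a matrix $D$ cuts a bracket in two:
\begin{equation}
\label{EqCut}
\br{s}{BD_{ts'}B'}{t'}=\br{s}{B}{t}\,\br{s'}{B'}{t'}.
\end{equation}

\begin{lemma}
\label{LemRank}
For any sides and any matrices over $\Lambda_0$,
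\begin{gather}
\label{EqCycle}
\tau\big(B_1D_{t_1s_2}B_2D_{t_2s_3}\cdots B_jD_{t_js_1}\big)=\prod_{i=1}^j\br{s_i}{B_i}{t_i},\\
\label{EqFlip}
D_{st}^\dagger=D_{ts},\qquad \br{s}{B}{t}=\br{t}{B^\dagger}{s}.
\end{gather}
\end{lemma}

\begin{proof}
Moving the row $\psi_s^{\mathsf T}J$ to the right exchanges two generators in each term, so
\[
\br{s}{B}{t}=\varepsilon\Tr(B\psi_t\psi_s^{\mathsf T}J)=\tau(BD_{ts}).
\]
Apply this to $B=B_1D_{t_1s_2}\cdots B_j$ and use \eqref{EqCut} to get \eqref{EqCycle}. Likewise $(\psi_s\psi_t^{\mathsf T})^{\mathsf T}=\varepsilon\psi_t\psi_s^{\mathsf T}$, whence
$D_{st}^\dagger=\varepsilon J^{-1}J^{\mathsf T}\psi_t\psi_s^{\mathsf T}J=D_{ts}$.
Finally, $\tau(BD_{ts})=\tau((BD_{ts})^\dagger)=\tau(B^\dagger D_{st})$, which is the last identity.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}

We prove \eqref{EqTau}. Each $A_k$ occurs exactly once in every term, possibly as $A_k^\dagger$, so both sides are $\C$-multilinear in $A_1,\dots,A_{2r}$. Their difference therefore has the form
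\[
\sum_{p,q\in\{1,\dots,N\}^{2r}}\delta_{p,q}\prod_{k=1}^{2r}(A_kJ^{-1})_{p_kq_k},\qquad\delta_{p,q}\in\C.
\]
Substitute
\begin{equation}
\label{EqSubst}
A_k=D_{k^+\,\sigma(k)^-},\qquad k=1,\dots,2r.
\end{equation}
The products become the monomials $\prod_k\psi_{k^+,p_k}\psi_{\sigma(k)^-,q_k}$. Each contains exactly one generator from every side, so they are linearly independent in $\Lambda$. Hence it is enough to prove \eqref{EqTau} in $\Lambda_0$, for the matrices \eqref{EqSubst}. Expectations and integrals are taken coefficientwise. By linearity, Theorem~\ref{ThmBFS} holds for $\Lambda_0$-valued forms, and Lemma~\ref{LemProj} for matrices over $\Lambda_0$.

\medskip
\emph{Vertices.} Set $\ell_k(M)=\br{k^-}{M}{k^+}=\tau(D_{k^+k^-}M)$. Applying \eqref{EqCycle} at each vertex gives
\[
\prod_{l=1}^m\tau(\Pi_l(\Phi,A))=\prod_{k=1}^{2r}\ell_k(\Phi(x_k)).
\]
Since $\hol^R(\gamma_i)M=h_iMh_i^{-1}$, Theorem~\ref{ThmBFS} shows that the left-hand side of \eqref{EqTau} equals
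\begin{equation}
\label{EqAfterBFS}
\sum_\p\int\prod_{i=1}^r\Big(\sum_\alpha\ell_{a_i}(h_ie_\alpha h_i^{-1})\,\ell_{b_i}(e_\alpha)\Big)\widehat F(\boldsymbol\gamma)\,\mu_\p(d\boldsymbol\gamma).
\end{equation}

\emph{Edges.} Consider one factor and drop the index $i$. By Lemma~\ref{LemProj} and \eqref{EqFlip},
\[
\sum_\alpha\ell_b(e_\alpha)\,e_\alpha=\cs D_{b^+b^-}+\ct D_{b^-b^+}.
\]
Conjugating by $h$, applying $\ell_a$ and using \eqref{EqCut}, we obtain
\begin{equation}
\label{EqEdge}
\sum_\alpha\ell_a(he_\alpha h^{-1})\,\ell_b(e_\alpha)
=\cs\br{a^-}{h}{b^+}\br{b^-}{h^{-1}}{a^+}
+\ct\br{a^-}{h}{b^-}\br{b^+}{h^{-1}}{a^+}.
\end{equation}
Compare with \eqref{EqBorders}: the first term has one bracket for each border of the straight edge, and the second has one for each border of the twisted edge. In each bracket $\br{s}{H}{t}$, the matrix $H$ is the factor assigned to the border followed from $s$ to $t$. Expanding the product over $i$ in \eqref{EqAfterBFS} therefore gives a sum over the ribbon pairings $\rho$ with $\p(\rho)=\p$. The term of $\rho$ is $c(\rho)$ times the product of the brackets of all its borders.

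\medskip
\emph{Boundary cycles.} Fix $\rho$ with $c(\rho)\neq0$, and let $\mathtt t\in\mathcal T(\rho)$ visit the sides $s_1,t_1,\dots,s_j,t_j$. Here $s_i$ is joined to $t_i$ by a border, with factor $H_i$, and $t_i$ is joined to $s_{i+1}$ by a corner, with $s_{j+1}=s_1$. The factor of this corner is $D_{t_is_{i+1}}$: by \eqref{EqSubst} if it is crossed forward, and by \eqref{EqSubst} and \eqref{EqFlip} if it is crossed backward. So \eqref{EqCycle} gives
\[
\tau(\Pi_{\mathtt t}(\boldsymbol\gamma,A))=\prod_{i=1}^j\br{s_i}{H_i}{t_i}.
\]
These are the brackets that \eqref{EqEdge} assigns to the borders of $\mathtt t$. Indeed, for $\beta\in\{1,4\}$ the bracket of a border is the same in both directions, by \eqref{EqFlip} and $h^\dagger=h^{-1}$. For $\beta=2$, all edges are straight and each border is followed from its $-$ side to its $+$ side, as in \eqref{EqEdge}.

Every border lies on exactly one boundary cycle, and brackets commute. The term of $\rho$ in \eqref{EqAfterBFS} is thus $c(\rho)\prod_{\mathtt t}\tau(\Pi_{\mathtt t}(\boldsymbol\gamma,A))$. This proves \eqref{EqTau}, and the theorem. \qed

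\begin{rem}
With commuting vectors and $\beta=4$, both identities in \eqref{EqFlip} would acquire a minus sign. One would then need the parity of the number of reversed corners and borders, which is the kind of information supplied by the parity lemmas of \cite{Red14,KKMT23}. With anticommuting vectors, the sign from $J^{\mathsf T}=-J$ cancels at each reversal. What remains is the constant $(-1)^r$ and one factor $-2$ for each trace, which is exactly \eqref{EqW4}.
\end{rem}

\end{document}
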